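\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Ulrich bundles on non-ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which polarized surfaces $(X,H)$ carry Ulrich bundles of rank two. We prove that every non-ruled surface with $H^2>12\,K_X\cdot H$ carries a special one, with no assumption on the cohomology of $H$ or on the Albanese map. For regular surfaces, rational ones included, it is enough that $H-2K_X$ lie in the positive cone. In the opposite direction, we construct minimal elliptic surfaces with no Ulrich bundle of rank less than four.
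\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective surface and let $H$ be a very ample divisor. A vector bundle $E$ on $X$ is \emph{Ulrich} if $E(-H)$ and $E(-2H)$ are \emph{acyclic}, that is, if all their cohomology vanishes. An Ulrich bundle is \emph{special} if it has rank two and determinant $K_X+3H$. Such a bundle expresses the Chow form of $X$ as the Pfaffian of a matrix of linear forms \cite{ES03}.

Eisenbud, Schreyer and Weyman asked which varieties carry Ulrich bundles, and in which ranks. Anghel \cite{An26} recently found polarized surfaces that carry none. For a general surface of degree at least $16$ in $\PP^3$ they exist, but not in rank two \cite{Bea00}. On the other hand, special Ulrich bundles exist for every polarization on a minimal surface of Kodaira dimension zero \cite{AFO,Bea16,Bea18,Cs17,Fa}, and for many polarizations on geometrically ruled surfaces \cite{ACM} and on Weierstrass fibrations \cite{MP}. Coskun and Huizenga \cite{CoH} obtained rank-two Ulrich bundles on any surface after replacing $H$ by a large multiple.

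For a given $H$, the most general criteria are those of Casnati \cite{Cs17,Cs22} for regular surfaces, and of Lopez \cite{Lo} for surfaces of maximal Albanese dimension or irregularity one. They all assume $H^1(\cO_X(H))=0$. Anghel and Chindea \cite{AC26} showed that, when $p_g=q=0$, the underlying construction cannot work without this assumption. Here we replace the cohomological hypotheses by a numerical one. We also show that rank two is not always attained on surfaces which are not of general type. To our knowledge, no example of this was known.

\medskip

The paper is organized as follows. In Section \ref{sec:def} we show how to pass from a bundle adapted to $H-2\Gamma$, where $\Gamma$ is a curve, to an Ulrich bundle for $H$. In Section \ref{sec:rank2} we construct special Ulrich bundles on every regular surface with $H-2K_X$ in the positive cone (Theorem \ref{thm:regular}) and on every non-ruled surface with $H^2>12\,K_X\cdot H$ (Theorem \ref{thm:main}). In Section \ref{sec:elliptic} we construct minimal surfaces of Kodaira dimension one with no Ulrich bundle of rank one, two or three (Theorem \ref{thm:elliptic}). Irrational ruled surfaces are not treated, and we do not decide whether every polarized rational surface carries a rank-two Ulrich bundle, as suggested in \cite{Bea18}.

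\medskip

\noindent
{\bf Notation.} We write $K=K_X$, $d=H^2$, $k=K\cdot H$ and $q=h^1(\cO_X)$, and we use additive notation for line bundles. \emph{Non-ruled} means of non-negative Kodaira dimension. The positive cone is $\cC=\{L: L^2>0,\ L\cdot H>0\}$. The bundle of traceless endomorphisms of $F$ is $\ad F$.

We use Bogomolov's theorem \cite{HL,La} in the following form. Let $V$ be a rank-two reflexive sheaf on a smooth projective variety of dimension $n\ge2$, let $A$ be ample, and assume $(c_1^2-4c_2)A^{n-2}>0$. Then $V$ has a saturated invertible subsheaf $L$ such that
\[
(2L-c_1)A^{n-1}>0,\qquad (2L-c_1)^2A^{n-2}\ge(c_1^2-4c_2)A^{n-2}.
\]

\section{Deformations of rank-two bundles}
\label{sec:def}

In this section we reduce the existence problem to a few vanishings. Let $F$ be a rank-two torsion-free sheaf whose traceless obstruction space $\Ext^2(F,F)_0$ is zero. For a bundle this means $H^0(\ad F(K))=0$. Then $F$ belongs to a flat family $(F_s)_{s\in S}$ with constant determinant, over a smooth irreducible base, such that the Kodaira--Spencer map $T_sS\to\Ext^1(F_s,F_s)_0$ is onto for every $s$; see \cite[\S4.5]{HL}. A \emph{general deformation} of $F$ is a general member of this family.

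The first lemma is the method of Faenzi \cite{Fa} and Casnati \cite{Cs22}, which rests on \cite{Ar}.

\begin{lem}
\label{lem:points}
Let $F$ be a rank-two bundle with $\det F=K+H$ and $H^1(F)=H^2(F)=H^0(\ad F(K))=0$. Then $(X,H)$ carries a special Ulrich bundle.
\end{lem}

\begin{proof}
If $h^0(F)=0$, then $F$ and $F(-H)\cong F^\vee(K)$ are acyclic, and $F(H)$ is the required bundle. Otherwise choose a quotient $F\to\CC_p$ which is non-zero on $H^0(F)$, and let $F'$ be its kernel. Then $H^1(F')=H^2(F')=0$ and $h^0(F')=h^0(F)-1$.

Since $H^2(\ad F)=0$, we have $\Ext^2(F',F')_0=0$, and every first-order deformation of the stalk $F'_p$ is induced by a global one. This stalk is the cokernel of $(0,x,y):\cO\to\cO^3$, and it is smoothed by $(t,x,y)$. So a general deformation of $F'$ is locally free. We conclude by semicontinuity and induction on $h^0(F)$.
\end{proof}

Next we look at restrictions to curves, which may be reducible and non-reduced. For line bundles, the cohomology of generic objects on such curves was studied by Nagy and N\'emethi \cite{NN}.

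\begin{lem}
\label{lem:curves}
Let $F$ be a rank-two bundle and $\Gamma$ an effective divisor with $H^0(\ad F(K+\Gamma))=0$. Let $F'$ be a general deformation of $F$.
\begin{enumerate}
\item If $\chi(F|_\Delta)\ge0$ whenever $0<\Delta\le\Gamma$, then $H^1(F'|_\Gamma)=0$.
\item Let $\alpha:X\to B$ be a fibration over a curve. Assume that for every fibre $f$ we have $|\Gamma-f|\neq\emptyset$, $\chi(F|_f)>0$, and $\chi(F|_\Delta)\ge0$ whenever $0<\Delta<f$. Then $R^1\alpha_*F'=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Shrink $S$ so that $H^0(\ad F_s(K+\Gamma))=0$ for all $s$. Let $\Delta>0$ satisfy $|\Gamma-\Delta|\ne\emptyset$. Then $H^2(\ad F_s(-\Delta))=0$, so $T_sS\to H^1(\ad F_s|_\Delta)$ is onto.

Let $\Sigma\subset S$ be an irreducible subvariety. Assume that at a general $s\in\Sigma$ we have $H^1(F_s|_\Delta)\ne0$, while $H^1(F_s|_{\Delta'})=0$ for $0<\Delta'<\Delta$. We claim that
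\begin{equation}
\label{eq:codim}
\operatorname{codim}\Sigma\ \ge\ h^0(F_s|_\Delta)\ \ge\ \chi(F|_\Delta)+1 .
\end{equation}
By Serre duality there is a non-zero map $\tau:F_s\to\omega_\Delta$. It does not factor through $\omega_{\Delta-C}$ for any irreducible curve $C\le\Delta$, so it is surjective at all generic points of $\Delta$. Writing $\tau=(1,0)$ in a basis at these points, we see that the map
\[
H^0(F_s|_\Delta)\to H^0(\ad F_s\otimes\omega_\Delta)=H^1(\ad F_s|_\Delta)^\vee
\]
sending $\sigma$ to the traceless part of $\sigma\otimes\tau$ is injective. Near $s$, the variety $\Sigma$ is smooth and $h^0(F_s|_\Delta)$ is constant on it. Hence every $\sigma$ extends along $\Sigma$, and $T_s\Sigma$ annihilates the image of this map. This proves \eqref{eq:codim}.

If (1) failed, then \eqref{eq:codim} with $\Sigma=S$ and a minimal $\Delta\le\Gamma$ would give a contradiction. In (2), the same argument applies to the finitely many singular fibres. For a smooth fibre $f$, the locus where $H^1(F_s|_f)\neq0$ has codimension at least two by \eqref{eq:codim}. As $f$ varies, these loci miss the general point of $S$.
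\end{proof}

\begin{prop}
\label{prop:twist}
Let $\Gamma\ge0$ be a divisor with $H\cdot\Gamma<d$. Let $G$ be a rank-two bundle with $\det G=K+H-2\Gamma$ and
\[
H^1(G)=H^2(G)=H^0(\ad G(K+\Gamma))=0 .
\]
Then $(X,H)$ carries a special Ulrich bundle.
\end{prop}

\begin{proof}
Replace $G$ by a general deformation and put $F=G(\Gamma)$. For $0<\Delta\le\Gamma$ we have $\chi(F|_\Delta)=\Delta\cdot(H-\Delta)>0$, because $\Delta^2\le(H\cdot\Delta)^2/d<H\cdot\Delta$. So $H^1(F|_\Gamma)=0$ by Lemma \ref{lem:curves}. The sequence $0\to G\to F\to F|_\Gamma\to0$ gives $H^1(F)=H^2(F)=0$, and Lemma \ref{lem:points} applies.
\end{proof}

\section{Special Ulrich bundles}
\label{sec:rank2}

We now look for a curve $\Gamma$ such that $H-2\Gamma$ has no higher cohomology, and we build $G$ by the Serre construction. We begin with the classical argument of Mumford and Reider \cite{Re}.

\begin{lem}
\label{lem:reider}
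Let $L\in\cC$ and let $Z$ be a set of $z\ge0$ points, with $L^2>4z$. Assume that there is a non-split extension $0\to\cO_X\to V\to\cI_Z(L)\to0$ with $V$ locally free. Then there is a divisor $\Delta>0$ containing $Z$ such that $L-2\Delta\in\cC$ and $\Delta\cdot(L-\Delta)\le z$.
\end{lem}

\begin{proof}
The subsheaf of $V$ given by Bogomolov's theorem has positive degree, so it maps non-trivially to $\cI_Z(L)$. It is therefore $L-\Delta$, with $\Delta$ effective and containing $Z$, and $\Delta\neq0$ since the extension does not split. Moreover $(L-2\Delta)\cdot H>0$ and $(L-2\Delta)^2\ge L^2-4z$.
\end{proof}

\begin{lem}
\label{lem:descent}
Let $\Gamma_0\ge0$, put $\xi_0=H-K-2\Gamma_0$, and assume $2\xi_0-H\in\cC$. Then there is a divisor $\Gamma\ge\Gamma_0$ such that $\xi=H-K-2\Gamma$ has the following properties:
\begin{enumerate}
\item $\xi^2\ge\xi_0^2$, $\ d/2<\xi\cdot H\le\xi_0\cdot H$, and $2\xi-H\in\cC$;
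\item $\Delta\cdot(\xi-\Delta)>0$ for every $\Delta>0$ with $(\xi-2\Delta)\cdot H>0$;
\item $H^1(K+\xi+P)=H^2(K+\xi+P)=0$ for every $P\in\Pic^0(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
The hypothesis says that $\xi_0^2>\xi_0\cdot H-d/4>d/4$. Among the divisors $\Gamma\ge\Gamma_0$ with $\xi^2\ge\xi_0^2$ and $\xi\cdot H>0$, choose one of maximal degree. The Hodge index theorem gives $(\xi\cdot H)^2\ge d\,\xi^2>d^2/4$. Also
\[
(2\xi-H)^2=4(\xi^2-\xi\cdot H)+d\ge(2\xi_0-H)^2>0 .
\]
This proves (1). Since $(\xi-2\Delta)^2=\xi^2-4\Delta\cdot(\xi-\Delta)$, maximality gives (2). In (3), $H^2$ vanishes because $\xi\cdot H>0$, and $H^1$ vanishes by (2) and Lemma \ref{lem:reider} with $Z=\emptyset$.
\end{proof}

In this situation we put $M=K+\xi=H-2\Gamma$ and $\ell=\chi(M)=\chi(\cO_X)+\frac12\xi\cdot(\xi+K)$. We consider bundles given by extensions
\begin{equation}
\label{eq:G}
0\to\cO_X(K+P)\to G\to\cI_Z(M-P)\to0,
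\end{equation}
with $P\in\Pic^0(X)$ and $Z$ reduced. Such a bundle exists when $Z$ has the Cayley--Bacharach property with respect to $|M-2P|$, see \cite[Theorem 5.1.1]{HL}.

\begin{lem}
\label{lem:higgs}
Assume $k\ge0$ and fix $P$. If $Z$ contains $n$ general points of $X$, where $n>d/4$ and $2n\ge\ell$, then $H^0(\ad G(K+\Gamma))=0$.
\end{lem}

\begin{proof}
We first prove that
\begin{equation}
\label{eq:three}
H^0(\cI_Z^2(M-2P+\Gamma))=H^0(\cI_Z(K+\Gamma))=H^0(K+\Gamma-\xi+2P)=0 .
\end{equation}
The canonical bundle of a smooth hyperplane section has degree $d+k\ge d$. Restricting to this curve and using Clifford's theorem, we get
\[
h^0(L)\le\tfrac12L\cdot H+1\qquad\text{whenever }0\le L\cdot H<d .
\]
Since $2\xi-H\in\cC$, we have $k<d/2$. Hence $(K+\Gamma)\cdot H=\frac12(d+k-\xi\cdot H)<d/2<\xi\cdot H$. This gives the third vanishing. It also gives $h^0(K+\Gamma)<d/4+1$, so $h^0(K+\Gamma)\le n$, and the second vanishing follows.

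The number $h^0(M-2P+\Gamma)$ is at most $(d+1)/2$ if $\Gamma\ne0$, and equals $\ell$ if $\Gamma=0$. In both cases it is at most $2n$. A general double point lowers the dimension of a space of sections by at least two, or makes it zero, since a non-constant function has non-zero differential. This proves \eqref{eq:three}.

Let $\sigma$ be the section of $G(-K-P)$ vanishing on $Z$, and let $\phi\in H^0(\ad G(K+\Gamma))$. Then $\sigma\wedge\phi(\sigma)$ lies in the first space of \eqref{eq:three}, so $\phi(\sigma)=a\sigma$ with $a\in H^0(K+\Gamma)$. Differentiating at $p\in Z$ gives $\phi(p)=a(p)\,\mathrm{id}$, and taking traces gives $a(p)=0$. Thus $a=0$. Being traceless, $\phi$ is then induced by a map $\cI_Z(M-P)\to\cO_X(2K+P+\Gamma)$, which is zero by the third vanishing.
\end{proof}

We treat regular surfaces first.

\begin{thm}
\label{thm:regular}
Let $X$ be a surface with $q=0$, and let $H$ be a very ample divisor with $(H-2K)^2>0$ and $(H-2K)\cdot H>0$. Then $(X,H)$ carries a special Ulrich bundle.
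\end{thm}

\begin{proof}
If $k<0$, then $p_g=0$, and restriction to a hyperplane section gives $H^1(H)=0$. A surface with $p_g=q=h^1(H)=0$ carries a special Ulrich bundle by \cite[Theorem 1.1]{Cs17}. So assume $k\ge0$, and apply Lemma \ref{lem:descent} with $\Gamma_0=0$.

We claim that $\ell>d/4$. Put $x=\xi\cdot H$ and $x_0=d-k$, so that $k<x\le x_0$. Put also $\mu=x^2/d-\xi^2$ and $\nu=k^2/d-K^2$. These are the squared lengths of the projections of $\xi$ and $K$ to the negative definite space $H^\perp$. From $\xi^2\ge\xi_0^2=x_0^2/d-\nu$ we get $\mu\le\nu-(x_0^2-x^2)/d$. Therefore
\[
K\cdot\xi\ \ge\ \frac{kx}d-\frac{\mu+\nu}2\ \ge\ \frac{kx}{d}+\frac{x_0^2-x^2}{2d}-\nu\ \ge\ \frac{kx_0}d-\nu .
\]
The hypothesis gives $4\nu<(d-2k)^2/d\le d-2k$. Hence $\xi\cdot(\xi+K)\ge x_0-2\nu>d/2$, which proves the claim.

Take $P=0$, and let $Z$ consist of $\ell+1$ general points. No member of $|M|$ contains $\ell$ of them, so there is a bundle $G$ as in \eqref{eq:G}. The connecting map $H^1(\cI_Z(M))\to H^2(K)$ is Serre dual to the extension class, so it is an isomorphism of one-dimensional spaces. As $H^1(K)=0$, we get $H^1(G)=H^2(G)=0$. Now apply Lemma \ref{lem:higgs} and Proposition \ref{prop:twist}.
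\end{proof}

For irregular surfaces we shall put $Z$ on a curve, as in \cite{Bea16,Lo}. Since $M$ need not be very ample, we require the following substitute. Let $\mathcal N$ be the union of the countably many irreducible curves of negative self-intersection.

\begin{lem}
\label{lem:separate}
In Lemma \ref{lem:descent}, assume that $X$ is non-ruled and $\xi^2\ge10$. Then for every $P\in\Pic^0(X)$, the system $|M+P|$ has no base point outside $\mathcal N$ and separates any two points outside $\mathcal N$.
\end{lem}

\begin{proof}
Suppose not. The Serre construction and Lemma \ref{lem:reider} give $\Delta>0$ with $\xi'=\xi-2\Delta\in\cC$ and $j=\Delta\cdot(\xi-\Delta)\le2$, such that $\Delta$ contains an irreducible curve $f$ with $f^2\ge0$. As $X$ is non-ruled, $f$ is neither a line nor a conic, so $H\cdot f\ge3$. By adjunction,
\begin{equation}
\label{eq:parity}
\xi'\cdot f\equiv\xi\cdot f\equiv H\cdot f+f^2\pmod 2 .
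\end{equation}

We have $\Delta^2\le0$. Otherwise, since $\xi\cdot\xi'>0$, the Hodge index theorem would give $\xi^2\Delta^2\le(\xi\cdot\Delta)^2<\frac12\xi^2(\Delta^2+j)$. This forces $\Delta^2=1$ and $\xi\cdot\Delta=3$, whence $\xi^2\le9$.

We also have $H\cdot\Delta\ge2j$. Otherwise $j=2$, $\Delta=f$, $f^2=0$ and $H\cdot f=3$, contrary to \eqref{eq:parity}.

The function $t\mapsto(2\xi-H-t\Delta)^2$ is concave and positive at $t=0$. At $t=4$ its value is $(2\xi-H)^2-16j+8H\cdot\Delta>0$. So it is positive on $[0,4]$, and $2\xi'-H\in\cC$. Since $f$ is nef, $2\xi'\cdot f>H\cdot f\ge3$. On the other hand, with $\Delta'=\Delta-f$, Lemma \ref{lem:descent}(2) gives
\[
2\ge j=\Delta'\cdot(\xi-\Delta')+\xi'\cdot f+f^2\ge\xi'\cdot f+f^2 .
\]
Thus $\xi'\cdot f=2$, $f^2=0$ and $H\cdot f=3$, again contrary to \eqref{eq:parity}.
\end{proof}

We can now prove the main existence result.

\begin{thm}
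\label{thm:main}
Let $X$ be a non-ruled surface, and let $H$ be a very ample divisor with
\[
H^2>12\,K\cdot H .
\]
Then $(X,H)$ carries a special Ulrich bundle.
\end{thm}

\begin{proof}
The argument has three steps.

\medskip
\noindent
{\em Step 1.} We choose $\Gamma_0$ and estimate $\ell$. If the Albanese map is a fibration $\alpha:X\to B$ over a curve of genus $q\ge2$, take $\Gamma_0\in|\alpha^*K_B|$. Otherwise take $\Gamma_0=0$. Put $\delta=H\cdot\Gamma_0$. Passing to the minimal model, we can write
\[
K=\Gamma_0+K_0+E_1+\dots+E_s,
\]
where the $E_i$ are the total transforms of the exceptional curves and $K_0$ is nef. In the fibred case this uses that the relative canonical class of the minimal model is nef, by Arakelov's theorem or the canonical bundle formula \cite{BHPV}. Hence $\delta\le k$ and $K^2\ge-s\ge\delta-k$. For $\xi_0=H-K-2\Gamma_0$ we obtain
\[
\xi_0\cdot H\ge d-3k,\qquad \xi_0^2-\xi_0\cdot H=(K+2\Gamma_0)^2-k-2\delta\ge-2k-\delta\ge-3k .
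\]
So $(2\xi_0-H)^2\ge d-12k>0$ and $2\xi_0-H\in\cC$. Moreover $\xi_0^2\ge d-6k>d/2$.

If $q=0$, Theorem \ref{thm:regular} applies. If $q>0$ and $k=0$, then $X$ is abelian or bielliptic, and the result is due to Beauville \cite{Bea16,Bea18}. Assume from now on that $q>0$ and $k\ge1$, and let $\Gamma$ and $\xi$ be given by Lemma \ref{lem:descent}.

Since $2H\cdot E_i\le2k<\xi\cdot H$ and $E_i^2=-1$, Lemma \ref{lem:descent}(2) gives $\xi\cdot E_i\ge0$. Hence $K\cdot\xi\ge\Gamma_0\cdot\xi\ge\delta/2$. As $\chi(\cO_X)\ge0$, it follows that $2\ell\ge\xi^2+\delta/2$. If $\Gamma_0=0$, then $\xi^2\ge d-3k>3d/4$ and $d\ge13$. If $\Gamma_0\ne0$, then $\delta\ge6$ and $\xi^2>d/2>36$. In both cases
\[
\xi^2\ge10\qquad\text{and}\qquad\ell-1>d/4 .
\]

\medskip
\noindent
{\em Step 2.} We construct $G$. Let $P\in\Pic^0(X)$ be very general. In particular, $P$ is not in the subgroup generated by the curves of $\mathcal N$. Write $|M-2P|=\Phi+|D|$, where $\Phi$ is the fixed part and $D$ is general. By Lemma \ref{lem:separate} and Bertini's theorem, $\Phi$ is supported on $\mathcal N$ and $D$ is integral.

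No non-zero section of $M-P$ vanishes on $D$. Indeed, suppose $M-P\sim\Phi'+D$ with $\Phi'\ge0$. Since $h^0(M-P)=\ell=h^0(D)$, the divisor $\Phi'$ is fixed in $|M-P|$, hence supported on $\mathcal N$. Then $P\sim\Phi'-\Phi$, contrary to the choice of $P$.

Let $Z$ consist of $\ell$ general points of $D$. By the above, $\cI_Z(M-P)$ is acyclic. The restriction of $H^0(M-2P)$ to $D$ has dimension $\ell-1$. So a section through $\ell-1$ of the points vanishes on $D$, and $Z$ has the Cayley--Bacharach property. We obtain a bundle $G$ as in \eqref{eq:G}, with $H^i(G)=H^i(K+P)$ for all $i$. In particular $H^2(G)=0$. Since $\dim|D|=\ell-1$, any $\ell-1$ of the points of $Z$ are general in $X$. Lemma \ref{lem:higgs} gives
\begin{equation}
\label{eq:ad}
H^0(\ad G(K+\Gamma))=0 .
\end{equation}

If $X$ has maximal Albanese dimension, then $H^1(K+P)=0$ by generic vanishing \cite{GL}. If the Albanese map $\alpha$ has a curve as image, that curve has genus $q$, so $H^0(R^1\alpha_*\cO_X)=0$. The Leray spectral sequence and semicontinuity then give $h^1(K+P)=h^1(-P)=q-1$. Thus $H^1(G)=0$ whenever $\Gamma_0=0$, and in that case Proposition \ref{prop:twist} finishes the proof.

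\medskip
\noindent
{\em Step 3.} Assume $\Gamma_0\neq0$. We check that Lemma \ref{lem:curves}(2) applies to $G$. Every fibre $f$ of $\alpha$ lies in a member of $|\Gamma_0|$, and $\chi(G|_f)=M\cdot f>0$. For $0<\Delta<f$ we have $\chi(G|_\Delta)=\chi(K|_\Delta)+\chi(M|_\Delta)$, and we show that neither line bundle has $H^1$ on $\Delta$.

The dual of $H^1(K|_\Delta)$ is the kernel of $H^0(\cO_f)\to H^0(\cO_{f-\Delta})$, which is zero because $H^0(\cO_f)=\CC$. The sheaf $R^1\alpha_*M$ is torsion because $\xi\cdot f>0$, and it has no sections because $H^1(M)=0$. So it vanishes, and $H^1(M|_\Delta)=0$.

After replacing $G$ by a general deformation, we may therefore assume $R^1\alpha_*G=0$. We keep \eqref{eq:ad}, $H^2(G)=0$ and $h^1(G)\le q-1$. Now $H^1(G)^\vee=\Hom(\alpha_*G,K_B)$, and $H^1(G(\Gamma_0))^\vee$ is the subspace of maps vanishing on any chosen canonical divisor of $B$. We can choose this divisor through $q-1$ general points, so $H^1(G(\Gamma_0))=0$. Proposition \ref{prop:twist} applies to the bundle $G(\Gamma_0)$ and the divisor $\Gamma-\Gamma_0$.
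\end{proof}

\begin{rmk}
Theorem \ref{thm:main} allows $h^1(H)$ to be arbitrarily large. Take a surface of large degree in $\PP^3$ whose only singularity is an ordinary point of multiplicity $s\ge4$. Let $X$ be its blow-up, $E$ the exceptional curve and $A$ the hyperplane class. For $t\gg0$, the polarization $H=tA-E$ satisfies the hypothesis, while $h^1(H)\ge h^1(\cO_E(1))=\binom{s-2}2$. We do not claim that the constant $12$ is optimal.
\end{rmk}

In particular, for non-ruled surfaces the theorem of Coskun and Huizenga \cite{CoH} holds with an explicit bound.

\begin{cor}
Let $A$ be an ample divisor on a non-ruled surface $X$. If $mA$ is very ample and $m>12\,K\cdot A/A^2$, then $(X,mA)$ carries a special Ulrich bundle, and its Chow form is a linear Pfaffian.
\end{cor}

\section{Elliptic surfaces without Ulrich bundles of small rank}
\label{sec:elliptic}

In this section we show that the numerical hypothesis of Theorem \ref{thm:main} cannot be dropped, even for minimal surfaces with $K^2=0$. Our surfaces are families of elliptic quartics over a curve of very high degree in the parameter space. An Ulrich bundle of small rank would single out a quadric through each fibre. This choice would extend to the whole parameter space, where it can be excluded.

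The first lemma is a variant of Bogomolov's restriction theorem and of Lazarsfeld's bound for the gonality of complete intersections \cite{La}; compare also \cite{GHMS}. For a variety $Y$ of dimension $n$ with an ample divisor $A$, put $\mu(L)=L\cdot A^{n-1}/A^n$. This slope is unchanged by restriction to a member of $|mA|$.

\begin{lem}
\label{lem:extend}
Let $Y$ be smooth and projective, with $n\ge2$. Fix a rank-two bundle $V$ on $Y$, a closed subscheme $\mathcal P\subset Y\times\PP^r$, and numbers $c,\epsilon>0$. For $m\gg0$ and every smooth $T\in|mA|$ the following hold.
\begin{enumerate}
\item Every saturated invertible $L\subset V|_T$ with $\mu(L)\ge-c$ agrees, at the generic point of $T$, with a saturated invertible $L'\subset V$ such that $\mu(L')\ge\mu(L)-\epsilon$.
\item Every rational section of $\mathcal P$ over $T$ whose affine coordinates have polar divisors of slope at most $c$ is the restriction of a rational section over $Y$, with polar divisors of slope at most $c+\epsilon$.
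\end{enumerate}
\end{lem}

\begin{proof}
Since $V$ is a subbundle of a sum of copies of some multiple of $A$, the slopes of invertible subsheaves of $V$ and of $V|_T$ are bounded above independently of $T$. Let $V'$ be the kernel of $V\to V|_T/L$. Then $c_1(V')=c_1(V)-T$, and $c_2(V')$ is $c_2(V)$ minus the pushforward of $c_1(L)$. Put $v=\mu(\det V)$. Then
\[
(c_1(V')^2-4c_2(V'))\cdot A^{n-2}/A^n=(m+2\mu(L)-v)^2+O(1),
\]
uniformly in $T$ and $L$. Bogomolov's theorem and the Hodge index theorem give a saturated $L'\subset V'$ with
\[
m+2\mu(L')-v\ge m+2\mu(L)-v-O(1/m).
\]
The saturation of $L'$ in $V$ is $L'$ or $L'(T)$, and the slope of the latter is too large. This proves (1).

For (2), apply (1) with $V=\cO_Y^2$ to the graph of each coordinate. The coordinates extend to rational functions on $Y$ with the stated bound. Substitute them into a fixed finite set of equations of $\mathcal P$. We obtain rational sections of fixed line bundles which vanish on $T$ and have polar divisors of bounded slope. For $m\gg0$ they are zero.
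\end{proof}

We now describe the parameter space. Let $\mathbb G$ be the Grassmannian of three-dimensional linear spaces in $\PP^{35}$, and let $\cE$ be its tautological quotient bundle of rank four. Let $\cM\to\mathbb G$ be the Grassmann bundle of two-dimensional subspaces of $S^2\cE$, with tautological subbundle $\cW$. It has dimension $n=128+16$, and its Picard group is generated by
\[
\varepsilon=c_1(\cE),\qquad\lambda=c_1(\cE)-c_1(\cW).
\]
As $\Lambda^2S^2\Lambda^3\cE$ is globally generated, $\lambda+t\varepsilon$ is ample for $t>3$, and $A_0=\lambda+4\varepsilon$ is very ample.

The quadrics of $\cW$ cut out a family $\mathcal X\to\cM$. Its total space is a Grassmann bundle over $\PP(\cE)$, hence smooth. Outside a subset of codimension two, the fibres are integral quartics of arithmetic genus one with at most one node. There the relative dualizing sheaf is $\lambda$, by adjunction, and the singular fibres form a divisor of class $12\lambda$.

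\begin{lem}
\label{lem:M}
The following hold.
\begin{enumerate}
\item If $H^0(\cW(u\varepsilon+v\lambda))\neq0$, then either $u\ge1$ and $v\ge1$, or $u=0$ and $v\ge3$.
\item $\varepsilon\cdot A_0^{n-1}\ge2\lambda\cdot A_0^{n-1}>0$.
\item The only rational sections of the relative Picard scheme of $\mathcal X\to\cM$ are the multiples of the hyperplane class.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The direct image on $\mathbb G$ is zero unless $v\ge1$, and then it is $S^{(v,v-1)}(S^2\cE^\vee)\otimes(\det\cE)^{u+v}$. By the Borel--Weil theorem, a summand $S^\beta\cE^\vee\otimes(\det\cE)^{u+v}$ has sections only if $\beta_1\le u+v$. Here $\beta$ is a partition of $4v-2$ with at most four parts, so $\beta_1\ge v$ and $u\ge0$.

Suppose $u=0$. For $v=1$ we have $\beta=(2)$, which is excluded. For $v=2$, the only partition with $\beta_1\le2$ occurring in $(S^2)^{\otimes3}$ is $(2,2,2)$. It occurs once, inside $S^3(S^2)$, so it does not occur in $S^{(2,1)}(S^2)$.

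(2) The direct image of $m\lambda$ on $\mathbb G$ is a sum of bundles $S^a\cE$ with $\sum a_i=0$ and $a_i\ge-3m$. By Weyl's dimension formula, for $t>3$ with $mt$ integral,
\[
h^0(m\lambda+mt\varepsilon)=\sum_a c_a\prod_{i=1}^4\prod_{j=5}^{36}(mt+a_i+j-i),
\]
where the $c_a>0$ do not depend on $t$. The $128$ factors of each product have mean at most $mt+35$. Comparing harmonic and arithmetic means, the logarithmic derivative of each product with respect to $t$ is at least $128m/(mt+35)$. Letting $m\to\infty$, we find that $(\lambda+t\varepsilon)^n/t^{128}$ is non-decreasing for $t>3$. Its derivative at $t=4$ gives $144\,\varepsilon\cdot A_0^{n-1}\ge32\,A_0^n$, which is the first inequality. The second holds because $12\lambda$ is effective and non-zero.

(3) Let $\sigma$ be a rational section of degree $j$, and let $Q\subset\PP^3$ be a general fibre. The rational map $PGL_4\dashrightarrow\Pic^j(Q)$, $g\mapsto g^*\sigma(gQ)$, is constant because $PGL_4$ is rational. So $\sigma(Q)$ is invariant under the projective automorphisms of $Q$. Taking a point of hyperosculation as origin, these include $-1$ and the translations by $4$-torsion points. Hence $4$ divides $j$, and $\sigma(Q)\otimes\cO_Q(-j/4)$ is $2$-torsion.

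The three non-zero $2$-torsion points correspond to the three ways of pairing the four cones containing $Q$. The monodromy group of the cones is the full symmetric group, since they are cut out by a general line on the irreducible hypersurface of singular quadrics. So $\sigma(Q)=\cO_Q(j/4)$.
\end{proof}

\begin{thm}
\label{thm:elliptic}
There are smooth minimal surfaces $X\subset\PP^{35}$ of Kodaira dimension one, fibred in curves of degree four, which carry no Ulrich bundle of rank one, two or three.
\end{thm}

\begin{proof}
We divide the proof into four steps.

\medskip
\noindent
{\em Step 1.} We modify $\cM$ in order to control a parity. Let $C_0\subset\cM$ be a smooth rational curve on which $\cE=\cO(1)^4$, generated by all its sections, and $\cW=\cO(2)\oplus\cO(1)$ is a general subbundle of $S^2\cE$. Let $Y$ be the blow-up of $\cM$ along $C_0$, with exceptional divisor $E$. Put $A=2tA_0-E$ with $t\gg0$, so that $A$ is very ample. Since $c_1(\cW)\cdot E^{n-1}=\pm3$, the number $c_1(\cW)\cdot A^{n-1}$ is odd. We claim that
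\begin{equation}
\label{eq:slopes}
\mu(\varepsilon)>\mu(\lambda)>0,\qquad\mu(L)\le-\tfrac52\mu(\lambda)\quad\text{for every invertible }L\subset\cW\text{ on }Y .
\end{equation}

The first part follows from Lemma \ref{lem:M}(2). For the second, write $L=-N+wE$ with $N=u\varepsilon+v\lambda$. By Lemma \ref{lem:M}(1), we have $u\ge0$, $v\ge1$ and $\mu(N)\ge3\mu(\lambda)$. Embedding $\cW$ in a sum of copies of a fixed multiple $aA_0$, we get a divisor in $|N+aA_0|$ with multiplicity at least $w$ along $C_0$. So $w\le c'N\cdot A_0^{n-1}$ for a constant $c'$ independent of $L$. As $E\cdot A^{n-1}=o(t^{n-1})$, we get $\mu(L)\le-(1-o(1))\mu(N)$ uniformly in $L$. This proves \eqref{eq:slopes}.

\medskip
\noindent
{\em Step 2.} We construct $X$. Choose successively
\[
Y=Y_n\supset Y_{n-1}\supset\dots\supset Y_1=C,
\]
where $Y_{i-1}$ is a general member of $|m_iA|$ on $Y_i$. Each $m_i$ is odd, and large enough, once $Y_i$ is chosen, for the applications of Lemma \ref{lem:extend} below. Let $\pi:X\to C$ be the pullback of $\mathcal X$. Its fibres $f$ are integral, and those over $C\cap E$ are smooth. By Bertini's theorem $X$ is smooth.

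The map $X\to\PP^{35}$ is an embedding if $\CC^{36}\to H^0(\cE|_\tau)$ is onto for every subscheme $\tau\subset C$ of length two. The subschemes $\tau\subset Y$ for which this fails form a family of dimension less than $2n-2$. Indeed, if $\tau$ is not supported on $E$, failure has codimension $29$. Those supported on $E$ form two irreducible families of dimension $2n-2$, whose general members do not fail. Each $Y_{i-1}$ imposes two conditions on $\tau$, so $C$ contains no such subscheme.

Let $g$ be the genus of $C$, and put $e=\varepsilon\cdot C$ and $\chi=\lambda\cdot C=\chi(\cO_X)$. Then $K\equiv(2g-2+\chi)f$, so $X$ is minimal of Kodaira dimension one. We have $e>\chi>0$ and $d=4e-2\deg\cW|_C=2e+2\chi$. Hence
\begin{equation}
\label{eq:d}
d>4\chi,\qquad d\equiv2\pmod4,\qquad k\equiv0\pmod4 .
\end{equation}
By \eqref{eq:slopes} and Lemma \ref{lem:extend}(1), applied $n-1$ times with $\epsilon=\mu(\lambda)/2n$,
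\begin{equation}
\label{eq:W}
\text{every invertible subsheaf of }\cW|_C\text{ has degree less than }-2\chi .
\end{equation}

\medskip
\noindent
{\em Step 3.} For a line bundle $L$ on $X$, put $L^\circ=4L-(L\cdot f)H$. We prove that
\begin{equation}
\label{eq:Pic}
(L^\circ)^2\ge-108\,d\quad\Longrightarrow\quad L\in\mathbb ZH+\pi^*\Pic(C).
\end{equation}
We may assume that $j=L\cdot f\in\{0,1,2,3\}$. Let $\mathcal J\to\cM$ be the Weierstrass model of the relative Jacobian, with zero section $o$. Let $\mathcal P_j$ be the normalization of $\mathcal J$ in the cover $\Pic^j\to\Pic^0$, $L\mapsto L^\circ$. Embed $\mathcal P_j$ in $\cM\times\PP^r$ by a combination of $A_0$ and the pullback of $\cO_{\mathcal J}(3o)$.

The bundle $L$ defines a section of $\mathcal P_j$ over $C$, lying above the section $p$ of $\mathcal J$ defined by $L^\circ$. If $p=o$, then $p\cdot o=-\chi<0$. If $p\ne o$, then $\pi_*L^\circ=0$ and $p\cdot o$ is the length of $R^1\pi_*L^\circ$, so
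\[
p\cdot o=-\chi(L^\circ)=-\chi-\tfrac12(L^\circ)^2\le54\,d .
\]
The ratio $d/(A\cdot C)=\mu(2\varepsilon+2\lambda)$ does not depend on the $m_i$. Therefore the coordinates of our section have polar divisors of slope bounded independently of the $m_i$. By Lemma \ref{lem:extend}(2), the section extends step by step to a rational section over $Y$. By Lemma \ref{lem:M}(3), $j=0$ and $L$ is trivial on the generic fibre of $\pi$. Since all fibres are integral, \eqref{eq:Pic} follows.

\medskip
\noindent
{\em Step 4.} Suppose that $F(H)$ is an Ulrich bundle of rank $r\le3$. Then $F$ and $F(-H)$ are acyclic, and $F$ is $H$-semistable \cite[Theorem 2.9]{CH12}. Put $D=c_1(F)-\frac r2K$. Riemann--Roch and Bogomolov's inequality give
\[
D\cdot H=\tfrac12rd,\qquad D^2\ge-2r^2\chi .
\]
With $j=D\cdot f$, this yields
\[
(c_1(F)^\circ)^2=16D^2+(j^2-4jr)d\ge-32r^2\chi-4r^2d\ge-108\,d .
\]
So $\det F=aH+\pi^*N$ by \eqref{eq:Pic}, and $ad+4\deg N=\frac r2(d+k)$. By \eqref{eq:d}, $r=2$ and $a$ is odd. Then $D^2=a(2-a)d\ge-8\chi>-2d$ forces $a=1$. Thus
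\[
\det F=H+\pi^*N,\qquad\deg N=2g-2+\chi,\qquad 4c_2(F)-c_1(F)^2=d+8\chi<3d .
\]

Assume first that $F$ is unstable on the generic fibre. Then there is an exact sequence
\[
0\to L_1\to F\to\cI_Z(L_2)\to0
\]
with $Z$ finite and $L_1\cdot f>2$. Put $\eta=L_1-L_2$ and $u=\frac14\eta\cdot f>0$. We have $\eta^2>-3d$ and $\eta\cdot H\le0$. Since $L_1^\circ\cdot f=0$, the Hodge index theorem gives
\[
0\ge(L_1^\circ)^2=4(\eta-uH)^2>4(u^2-3)d .
\]
Hence $u<2$, that is, $L_1\cdot f<6$. Moreover \eqref{eq:Pic} applies to $L_1$. It follows that $L_1\cdot f=4$ and $L_2=\pi^*N'$ for some $N'$.

As $F$ is acyclic and $H^2(L_1)=0$, we have $H^0(L_1)=0$ and $H^1(L_2)=H^2(L_2)=0$. So $R^1\pi_*L_2=N'-\lambda$ is acyclic on $C$, and $\deg N'=g-1+\chi$. But then $\pi_*L_1=\cE|_C(N-N')$ with $\deg(N-N')=g-1$, and $\chi(L_1)=e>0$. This contradicts $H^0(L_1)=H^2(L_1)=0$.

So $F$ is semistable on the generic fibre. Then $\pi_*F$ has rank four. It is acyclic, so its degree is $4(g-1)$. The Pfaffian of the map $\Lambda^2\pi_*F\to\pi_*\det F=\cE|_C(N)$ is a map
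\[
\det\pi_*F\to S^2\cE|_C(2N).
\]
By the Pl\"ucker relation, it takes values in the quadrics containing the fibres, that is, in $\cW|_C(2N)$.

This map is not zero. On the geometric generic fibre, $F$ is an extension of two line bundles of degree two, by Atiyah's classification. Let $s_1,s_2$ and $s_3,s_4$ be bases of their spaces of sections. Up to sign, the Pfaffian is the quadric $(s_1s_3)(s_2s_4)-(s_1s_4)(s_2s_3)$. It is non-zero because the linear form $s_1s_3$ is proportional neither to $s_1s_4$ nor to $s_2s_3$.

We have found an invertible subsheaf of $\cW|_C$ of degree $4(g-1)-2\deg N=-2\chi$. This contradicts \eqref{eq:W}.
\end{proof}

\begin{rmk}
On these surfaces the expected dimension $H^2-K^2+5\chi(\cO_X)$ of the moduli space of special Ulrich bundles is positive, and it can be made arbitrarily large. By contrast, it is negative for surfaces of degree at least $16$ in $\PP^3$.
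\end{rmk}

\end{document}
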